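# Optimal computable convergence bounds for subgeometrically ergodic Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Douc, Moulines and Soulier gave computable subgeometric convergence bounds under a minorisation on a set $C$ and a moment condition on the time at which two coupled copies of the chain are in $C$ together. For log-concave rates we replace their bound by one that is optimal, up to constants, in all parameters at once. We then remove the two-copy hypothesis and obtain explicit bounds for an arbitrary one-step small set, using only the return time of one copy and an aperiodicity constant. Under mild growth conditions on the rate, these bounds are also optimal. In particular we determine the worst-case mixing time under every polynomial moment condition of order $p>1$. In the geometric nonreversible case we improve the rates of Baxendale and Bednorz by a factor $\epsilon^{-2}$, where $\epsilon$ is the minorisation constant. The main tool is a dissipation inequality for the Gini mean difference.

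## 1. Introduction

Let $P$ be a Markov kernel on a measurable space $\mathsf X$. For a signed measure $\xi$ put $\|\xi\|=|\xi|(\mathsf X)$ and $\|\xi\|_f=|\xi|(f)$. Let $\sigma_C=\inf\{n\ge0:X_n\in C\}$ and $\tau_C=\inf\{n\ge1:X_n\in C\}$. Throughout we assume:

**(H1)** There are a set $C$, a probability measure $\nu$ and $\epsilon\in(0,1]$ with $P(x,\cdot)\ge\epsilon\nu$ for all $x\in C$.

A *rate* is an unbounded nondecreasing sequence $r$ with $r(0)=1$ such that $r(n+1)/r(n)$ is nonincreasing. This includes polynomial, stretched exponential and geometric rates, and all the rates $r_\phi$ produced by the drift conditions of [7]. Put
$$R(n)=\sum_{k<n}r(k),\qquad R^{-1}(t)=\min\{n\ge1:R(n)\ge t\}.$$
Below, $a$ bounds an $R$-moment of an initial hitting time and $b$ bounds an $R$-moment of a return time. The corresponding time scales are always denoted by
$$y=R^{-1}(a),\qquad m=R^{-1}(b).$$

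### 1.1 Previous results

Write $P(x,\cdot)=\epsilon\nu+(1-\epsilon)Q(x,\cdot)$ for $x\in C$. Let $\check P$ be a kernel on $\mathsf X^2$ whose marginals are given by $P$ off $C\times C$ and by $Q$ on $C\times C$. Douc, Moulines and Soulier [7] assume

**(B)** $\check{\mathbb E}_{x,x'}R(\sigma_{C\times C}+1)\le a$ and $\sup_{C\times C}\check{\mathbb E}\,R(\tau_{C\times C})\le b$.

With the factor $2$ required by our norm, their main theorem gives
$$\|P^n(x,\cdot)-P^n(x',\cdot)\|\le 2\,\frac{a+M_U}{R(n)+M_U},\qquad M_U=\sup_k\Big(\tfrac{1-\epsilon}{\epsilon}\,b\,r(k)-R(k+1)\Big)_+,\tag{1}$$
together with interpolated $f$-norm bounds. Except for stochastically monotone chains, they verify (B) from a drift condition $PV\le V-\phi\circ V+b_01_C$ by requiring the small set to be *large*: $\inf_{C^c}\phi\circ V>b_0$.

Later quantitative results keep a hypothesis of this kind. Andrieu, Fort and Vihola [1] obtain summed bounds under the same largeness condition. Cañizo and Mischler [5] require a coupling condition, for some power of $P$, on a sufficiently large sublevel set. For an arbitrary small set, the classical subgeometric theorems [6, 12, 14] give rates but no constants.

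In the geometric case, arbitrary small sets with $\epsilon\nu(C)\ge\beta$ were treated by Meyn and Tweedie [10], Baxendale [3] and Bednorz [4]. For nonreversible chains with $\epsilon\le1/2$, the formulas of [3, 4] give at best an exponential rate of order $\epsilon^3\beta/m^3$. Baxendale [3, §3.1] showed that the power $m^3$ is necessary. For reversible positive chains the optimal rate is essentially known [3, 13].

### 1.2 New results

The first theorem keeps hypothesis (B).

**Theorem 1.** *Under (H1) and (B), for all $n\ge1$,*
$$\|P^n(x,\cdot)-P^n(x',\cdot)\|\le 8\exp\Big(-\frac{\epsilon(n-y)}{21m}\Big)+\frac{8a+44\,b/\epsilon}{R(n)} .$$

For $r(k)=(k+1)^{p-1}$, $\epsilon\le 1/2$ and $b/\epsilon$ large, the constant $M_U$ in (1) has order $(b/\epsilon)^p$. Theorem 1 replaces it by $b/\epsilon$.

The main theorem drops (B). Let $K=P-\epsilon1_C\otimes\nu$, and let $p_k=\epsilon\,\nu K^{k-1}(C)$, $k\ge1$, be the law of the regeneration time. We assume:

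**(H2)** $\sup_{x\in C}\mathbb E_xR(\tau_C)\le b$, and $U(x):=\mathbb E_xR(\sigma_C)<\infty$ for all $x$.

**(H3)** There are $\beta>0$ and integers $l_k$, finitely many nonzero, with $\sum_k k\,l_k=1$ and $p_k\ge\beta|l_k|$ for all $k$.

Condition (H3) holds for some $\beta$ exactly when $\gcd\{k:p_k>0\}=1$, so it only quantifies aperiodicity. It holds in particular if $\epsilon\nu(C)\ge\beta$. Since $p_k\le\epsilon$, we always have $\beta\le\epsilon$.

Condition (H2) follows from a drift condition with no largeness requirement. Suppose $V\ge1$ and $PV\le V-\phi\circ V$ off $C$, with $\phi$ as in [7]. Then $U\le(V-1)/\phi(1)$ for $r=r_\phi$ (see [6, Proposition 2.2] and [7, §5]). One may then take $b=1+r(1)(\sup_CPV-1)/\phi(1)$.

We show in Section 3 that there is an invariant probability $\pi$, and that $M:=1/\pi(C)$ lies in $[1,m]$. Define
$$\ell=\frac{m}{\epsilon\beta},\qquad \kappa=\frac{100\,b}{M},\qquad s=\min\{k\ge0:r(k)\ge\kappa\},\qquad N=\lceil 300M^2(s+5\ell)\rceil .$$

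**Theorem 2.** *Assume (H1)–(H3). Let $U(x),U(x')\le a$ and $\xi_n=P^n(x,\cdot)-P^n(x',\cdot)$. Then for all $n\ge1$,*
$$\|\xi_n\|\le 84\cdot2^{-(n-y)/(2N)}+\frac{128a+36N\kappa}{R(n)},\tag{2}$$
$$\|P^n(x,\cdot)-\pi\|\le 230\cdot2^{-(n-y)/(2N)}+\frac{64a}{R(n)}+\frac{37\kappa}{r(n)},\tag{3}$$
$$\sum_{k\ge0}\min\{\kappa2^{k/N},r(k)\}\,\|\xi_k\|\le 32a+18N\kappa .\tag{4}$$
*If $V,f:\mathsf X\to[0,\infty)$ satisfy $PV+f\le V+b_V1_C$ with $b_V\ge 0$, then*
$$\|\xi_n\|_V+\sum_{k<n}\|\xi_k\|_f\le V(x)+V(x')+150\,b_VM(y+5\ell).\tag{5}$$

If $\pi(C)$ is unknown, take the worst case over $M\in[1,m]$.

Interpolated bounds as in [7] follow from (2) and (5). Indeed, if $\psi_1(t)\psi_2(v)\le\varrho t+(1-\varrho)v$ for all $t,v\ge0$, then
$$\psi_1(t)\|\xi_n\|_{\psi_2\circ V}\le\varrho t\|\xi_n\|+(1-\varrho)\|\xi_n\|_V .$$

To state optimality, fix $D\ge r(1)$ and consider the growth condition

**(G$_\theta$)** $r(k)\ge D^{-1}(k/m)^\theta r(m)$ for all $k\ge m$.

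It holds with $D$ independent of $m$ for $r(k)=(k+1)^{p-1}$ when $p\ge1+\theta$, and for stretched exponential and geometric rates.

Say that $\Delta_n$ has *profile* $(t,\eta_n)$ if, for all $n\ge1$,
$$c\min\{1,\,e^{-(n-y)/(ct)}+\eta_n\}\le\Delta_n\le c^{-1}\min\{1,\,e^{-c(n-y)/t}+\eta_n\},$$
where $c>0$ depends only on $D$. Put
$$t_*=\frac{m^3}{\epsilon\beta}.$$

**Theorem 3.** *There is an absolute constant $m_0$ such that the following holds when $m\ge m_0$ and $a\ge b$. The suprema are over all chains and starting points that satisfy the stated hypotheses with the given parameters.*

*(a) Under (H1) and (B), with $\epsilon\le1/2$, the quantity $\sup\|P^n(x,\cdot)-P^n(x',\cdot)\|$ has profile*
$$\Big(\frac m\epsilon,\ \frac{a+b/\epsilon}{R(n)}\Big).$$

*(b) Under the hypotheses of Theorem 2, with $\beta\le\min(\epsilon,1/2)$ and (G$_1$), the same quantity has profile*
$$\Big(t_*,\ \frac{a+b\,t_*/m}{R(n)}\Big).$$

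*(c) Under the hypotheses of Theorem 2, with $\beta\le\min(\epsilon,1/2)$ and (G$_{1/2}$), the quantity $\sup\|P^n(x,\cdot)-\pi\|$ has profile*
$$\Big(t_*,\ \frac a{R(n)}+\frac b{r(n)}\Big).$$
*This also holds for $r(k)=(k+1)^{p-1}$ and every $p>1$, with $c$ depending only on $p$.*

*The lower bounds in (b) and (c) are attained by finite chains with $\epsilon\nu(C)\ge\beta$.*

**The polynomial case.** By (c), for every $p>1$ and all $\delta$ below a constant depending on $p$, the worst-case time to come within $\delta$ of $\pi$ has exact order
$$\frac{b^{3/p}}{\epsilon\beta}\log\frac1\delta+\Big(\frac a\delta\Big)^{1/p}+\Big(\frac b\delta\Big)^{1/(p-1)} .$$

**The geometric case.** Suppose $V\ge1$, $PV\le e^{-\alpha}V$ off $C$, and $PV\le\bar V$ on $C$, with $0<\alpha\le1$ and $\bar V\ge e$. By [3, Proposition 4.1], $\mathbb E_xe^{\alpha\tau_C}$ is at most $V(x)$ off $C$ and at most $e^\alpha\bar V$ on $C$. So (H2) and (G$_1$) hold with $r(k)=e^{\alpha k}$, $m=\lceil1+\alpha^{-1}\log\bar V\rceil$ and $D=e$. We obtain an exponential rate of order $\epsilon\beta/m^3$ in place of $\epsilon^3\beta/m^3$. This order is optimal in the range of Theorem 3, because the cycle of Section 5.3 satisfies the same drift condition with $V(x)=\mathbb E_xe^{\alpha\sigma_C}$.

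**Scope.** The numerical constants are not optimised, so (1) can be smaller for particular parameter values. As in [7], we treat one-step minorisation. Unlike [7], we require the rate to be log-concave. We do not claim that (2) is optimal when (G$_1$) fails.

## 2. Rates, and proof of Theorem 1

We use two elementary facts.

**(F1)** The linear interpolation of $R$ is convex and vanishes at $0$. Hence $R(n)/n$ is nondecreasing, and $\mathbb ER(\sigma)\le t$ implies $\mathbb E\sigma\le R^{-1}(t)$.

**(F2)** The ratio $R(n)/r(n)=\sum_{i=1}^nr(n-i)/r(n)$ is nondecreasing. Hence $R$ is log-concave on $n\ge1$, and $R(n+1)\le(1+r(1))R(n)$ there.

The truncated exponential weights below are the classical device of Fuk and Nagaev [8].

**Lemma 4.** *Let $F\ge0$ be a nondecreasing sequence that is positive and log-concave on the integers $t\ge z$. Let $\lambda\ge0$ and $F(n)>0$. Then for integers $t\ge z$,*
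$$e^{\lambda(t\wedge n)}\le F(t)\Big(\frac{e^{\lambda z}}{F(z)}+\frac{e^{\lambda n}}{F(n)}\Big).\tag{6}$$
*In particular, if $\sigma\ge0$ is integer valued and $\mathbb EF(\sigma)\le A\le F(z)$, then*
$$\mathbb Ee^{\lambda(\sigma\wedge n)}\le2e^{\lambda z}+Ae^{\lambda n}/F(n).\tag{7}$$

*Proof.* On $[z,n]$ the log-convex sequence $e^{\lambda t}/F(t)$ is maximal at an endpoint. For $t\ge n$ use $F(t)\ge F(n)$. This proves (6). For (7), bound the exponential by $e^{\lambda z}$ on $\{\sigma<z\}$. ∎

*Proof of Theorem 1.* Let $\sigma_0<\sigma_1<\cdots$ be the times at which the $\check P$-chain visits $C\times C$. The coupling inequality of [7, §4] states that
$$\|P^n(x,\cdot)-P^n(x',\cdot)\|\le2\,\check{\mathbb E}_{x,x'}(1-\epsilon)^{\#\{j:\sigma_j<n\}}=2\sum_{j\ge0}\epsilon(1-\epsilon)^j\,\check{\mathbb P}_{x,x'}(\sigma_j\ge n).\tag{8}$$

Put $z=\lceil20m/\epsilon\rceil\le21m/\epsilon$ and $B=4b/\epsilon$. By (F1), $R(z)\ge5B$. We may assume $n\ge y$ and $R(n)>B$, since otherwise the claimed bound exceeds $2$. Let
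$$\lambda=\min\{1/z,\ n^{-1}\log(R(n)/B)\},\qquad\omega(t)=e^{\lambda(t\wedge n)}.$$
For $t\le z$ we have $\omega(t)\le\min\{e,1+2t/z\}$. For $t\ge z$, (6) gives $\omega(t)\le(1+e/5)R(t)/B$. Hence, from any point of $C\times C$,
$$\check{\mathbb E}\,\omega(\tau_{C\times C})\le1+\frac\epsilon{10}+\Big(1+\frac e5\Big)\frac\epsilon4\le1+\frac\epsilon2 .$$
Since $\omega$ is submultiplicative, the strong Markov property gives $\check{\mathbb E}_{x,x'}\omega(\sigma_j)\le(1+\epsilon/2)^j\,\check{\mathbb E}_{x,x'}\omega(\sigma_0)$. By Markov's inequality, (8) is therefore at most $4e^{-\lambda n}\check{\mathbb E}_{x,x'}\omega(\sigma_0)$.

If $\lambda=1/z$, apply (7) with $y$ in place of $z$. This gives the bound $8e^{-(n-y)/z}+4a/R(n)$.

Otherwise $e^{-\lambda n}=B/R(n)$ and $\check{\mathbb E}_{x,x'}\omega(\sigma_0)\le e+2a/B$. This gives the bound $(16e\,b/\epsilon+8a)/R(n)$. ∎

## 3. A renewal estimate

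Assume (H1)–(H3) in Sections 3 and 4.

### 3.1 Regeneration

We use the splitting of Athreya–Ney [2] and Nummelin [11]. At each visit to $C$, the next state is drawn from $\nu$ with probability $\epsilon$, and from $Q$ otherwise. Let $T\ge1$ be the first time whose state is drawn from $\nu$. With $g=\epsilon1_C$,
$$\mathbb P_x(T>k)=K^k1(x),\qquad\mathbb P_x(T=k)=K^{k-1}g(x).$$

The function $h(x)=\mathbb E_x\sigma_C$ is finite, and $Ph\le h-1+m1_C$ by (F1). Thus $\epsilon\nu(h)\le m$ and $Kh\le h-1+(m/\epsilon-\nu(h))g$. Apply $K^k$, sum over $k$ and use $\sum_kK^kg\le1$. This gives
$$\mathbb E_xT\le h(x)+m/\epsilon-\nu(h),\qquad\mu:=\mathbb E_\nu T\le m/\epsilon.\tag{9}$$
The probability measure $\pi=\mu^{-1}\sum_{k\ge0}\nu K^k$ satisfies $\pi(g)=1/\mu$ and $\pi K=\pi-\nu/\mu$, so it is invariant. Also $M=\epsilon\mu\le m$.

Decomposing at the last and at the first regeneration gives
$$P^n=K^n+\sum_{j=1}^n(P^{j-1}g)\otimes\nu K^{n-j}=K^n+\sum_{j=1}^n(K^{j-1}g)\otimes\nu P^{n-j}.\tag{10}$$
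Set $u_n=0$ for $n<0$, $u_0=1$, and $u_n=\nu P^{n-1}g$ for $n\ge1$. By (10),
$$P^{n-1}g(x)=\mathbb E_xu_{n-T}\quad(n\ge1),\qquad\nu P^n=\sum_{i\ge0}u_{n-i}\,\nu K^i\quad(n\ge0).\tag{11}$$
In particular $u_n=\sum_kp_ku_{n-k}$ for $n\ge1$, so $u$ is the renewal sequence of $(p_k)$.

### 3.2 Dissipation of the Gini mean difference

For a probability measure $\zeta$, let
$$G_\zeta(f)=\iint|f(x)-f(x')|\,\zeta(dx)\zeta(dx').$$

**Lemma 5.** *Let $P$ be any Markov kernel that satisfies (H1) and has an invariant probability $\pi$. For bounded real $f$,*
$$G_\pi(f)-G_\pi(Pf)\ge\epsilon\,\pi(C)^2\,G_\nu(f).$$

*Proof.* By invariance, the left side equals $\iint I(x,x')\,\pi(dx)\pi(dx')$, where
$$I(x,x')=\iint|f(z)-f(z')|\,P(x,dz)P(x',dz')-|Pf(x)-Pf(x')|\ge0 .$$
Take independent $X,X'\sim\pi(\cdot\mid C)$ and $Z,Z'\sim\nu$. Put $A=Qf(X)$, $A'=Qf(X')$, $B=f(Z)$ and $B'=f(Z')$. Then $|Pf(X)-Pf(X')|=(1-\epsilon)|A-A'|$. Expand $P=\epsilon\nu+(1-\epsilon)Q$ and apply Jensen's inequality to the $Q$-integrals:
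$$\mathbb EI(X,X')\ge\epsilon^2\,\mathbb E|B-B'|+\epsilon(1-\epsilon)\big(2\mathbb E|A-B|-\mathbb E|A-A'|\big).$$

Let $F_A,F_B$ be the distribution functions of $A,B$. From $\mathbb E|A-B|=\int(F_A+F_B-2F_AF_B)\,dt$ we get the classical energy-distance identity
$$2\mathbb E|A-B|-\mathbb E|A-A'|-\mathbb E|B-B'|=2\int(F_A-F_B)^2\,dt\ge0 .$$
Hence $\mathbb EI(X,X')\ge\epsilon\,\mathbb E|B-B'|$. Restricting the integral of $I$ to $C\times C$ proves the lemma. ∎

For $k\in\mathbb Z$ put
$$W(k)=\sum_{n\in\mathbb Z}|u_n-u_{n-k}|.$$
This function is even and subadditive. It is essential that the next bounds involve $M$ rather than the mean regeneration time $\mu=M/\epsilon$.

**Proposition 6.** *We have $\sum_kp_kW(k)\le9M$. Moreover, for all $k\ge0$,*
$$W(k)\le72M\epsilon k+288M^2/\beta.\tag{12}$$

*Proof.* We apply Lemma 5 to an auxiliary chain that sometimes draws the length of a whole tour in advance. On the disjoint union $\mathsf X\sqcup\{1,2,\dots\}$ put
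$$\tilde\nu=\gamma\nu+(1-\gamma)\sum_kp_k\delta_k,\qquad\gamma=2^{-1/2}.$$
On $\mathsf X$ let $\tilde K=K$ and $\tilde g=g$. On the added integers let $\tilde K(k,\cdot)=\delta_{k-1}$ for $k\ge2$, $\tilde K(1,\cdot)=0$, and $\tilde g=1_{\{1\}}$. Then $\tilde P=\tilde K+\tilde g\otimes\tilde\nu$ is a Markov kernel, and $\tilde P\ge\epsilon\tilde\nu$ on $C$.

From $x\in\mathsf X$ the regeneration time has the same law as before, and from $k$ it equals $k$. From $\tilde\nu$ it therefore has law $(p_k)$. As in Section 3.1, $\tilde\pi=\mu^{-1}\sum_i\tilde\nu\tilde K^i$ is an invariant probability, with
$$\tilde\pi(C)=\gamma/M,\qquad\tilde\pi(\tilde g)=\epsilon/M.$$

Let $f_n=\tilde P^{n-1}\tilde g$ for $n\ge1$. By (11) for $\tilde P$, we have $f_n(k)=u_{n-k}$ and $f_n(x)=\mathbb E_xu_{n-T}$. So $f_n$ has mean $u_n$ under each of the two components of $\tilde\nu$. Of two independent samples from $\tilde\nu$, at least one comes from the second component with probability $1-\gamma^2=1/2$. Jensen's inequality in the other sample gives
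$$G_{\tilde\nu}(f_n)\ge\tfrac12\sum_kp_k|u_n-u_{n-k}|.$$
Apply Lemma 5 to each $f_n$ and telescope:
$$\frac{\epsilon}{4M^2}\sum_{n\ge1}\sum_kp_k|u_n-u_{n-k}|\le G_{\tilde\pi}(\tilde g)\le\frac{2\epsilon}M .$$
The term $n=0$ contributes $1$ to $\sum_kp_kW(k)$. So this sum is at most $8M+1\le9M$.

By (H3) and subadditivity, $W(1)\le\sum_k|l_k|W(k)\le9M/\beta$. To prove (12) we find two further shifts with small $W$. Let
$$\mathcal G=\{1\le k\le4\mu:\ W(k)\le36M\}.$$
Markov's inequality gives $\sum_{k\in\mathcal G}p_k\ge1/2$. Since $p_k\le\epsilon$, we get $|\mathcal G|\ge1/(2\epsilon)$. Hence $k_1=\max\mathcal G$ lies in $[1/(2\epsilon),4\mu]$. The smallest gap $k_0$ between consecutive points of $\mathcal G\cup\{0\}$ satisfies $k_0\le4\mu/|\mathcal G|\le8M$ and $W(k_0)\le72M$.

Write $k=ik_1+jk_0+l$ with $0\le i\le2\epsilon k$, $0\le j\le4\mu/k_0$ and $0\le l<k_0$. Since $\mu\le M/\beta$,
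$$W(k)\le72M\epsilon k+\frac{9M}\beta\Big(\frac{32M}{k_0}+k_0-1\Big).$$
The bracket is at most $32M$ because $1\le k_0\le32M$. ∎

## 4. Proof of Theorem 2

For any finite signed measure $\xi$ of total mass zero, write
$$\xi_k=\xi P^k,\qquad d_k=\|\xi_k\|,\qquad c_k=|\xi_k|(C).$$
We have $|\xi_{k+1}|\le|\xi_k|P$, so $d_k$ is nonincreasing. We work directly with norms of signed measures, in the spirit of [9, 5].

### 4.1 Proof of (5)

Let $\xi=\delta_x-\delta_{x'}$ and $v_j=\xi P^{j-1}g$. By (11), $v_j=\int\xi(dz)\,\mathbb E_z(u_{j-T}-u_j)$. Hence
$$\sum_j|v_j|\le\mathbb E_xW(T)+\mathbb E_{x'}W(T).$$
By (10), $|\xi_n|\le|\xi|K^n+\sum_{j\le n}|v_j|\,\nu K^{n-j}$. Also $\sum_nK^n1_C\le1/\epsilon$, and $h(x),h(x')\le y$ by (F1). With (9) and (12) we obtain
$$\sum_nc_n\le\frac1\epsilon\Big(2+\sum_j|v_j|\Big)\le2M(72y+361\ell)\le150M(y+5\ell).$$
Now sum the inequalities $\|\xi_{k+1}\|_V+\|\xi_k\|_f\le\|\xi_k\|_V+b_Vc_k$ over $k<n$. ∎

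### 4.2 A weighted inequality

Put $H_k(x)=\mathbb P_x(\sigma_C>k)$ and
$$\rho(k)=\min\{2^{k/N},\ r(s+k)/\kappa\}.$$
The sequence $\rho$ is nondecreasing and log-concave with $\rho(0)=1$. It is therefore submultiplicative, and $\rho(k+N)\le2\rho(k)$.

**Proposition 7.** *For every $\xi$ of mass zero and every $n\ge0$,*
$$S:=\sum_{k\le n}\rho(k)d_k\le9Nd_0+16E,\qquad\text{where }E=\sum_{k\le n}\rho(k)\,|\xi|(H_{s+k}).$$

*Proof. Step 1: contraction.* Let $1\le k\le N$. The sequence $j\mapsto\|\nu P^{j+k}-\nu P^j\|$ is nonincreasing and at most $2$. By (11) its sum is at most $\mu W(k)$. Hence, by (12),
$$N\|\nu P^N-\nu P^{N-k}\|\le\mu W(k)+2k\le74M^2k+288M^2\ell.$$
The second decomposition in (10) now gives, for every $x$,
$$\|\delta_xP^N-\nu P^N\|\le\mathbb E_x\min\Big\{2,\ \frac{74M^2T+288M^2\ell}N\Big\}.$$
By (9) and the strong Markov property at $\sigma_C$,
$$\mathbb E_x[T;\ \sigma_C\le s]\le s+m/\epsilon\le s+\ell.\tag{13}$$
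The choice of $N$ yields $\|\delta_xP^N-\nu P^N\|\le\frac14+2H_s(x)$. Since $\xi_k$ has mass zero,
$$d_{k+N}\le\tfrac14d_k+2e_k,\qquad e_k:=|\xi_k|(H_s).\tag{14}$$

*Step 2: long excursions.* The Markov property gives
$$PH_i(x)=H_{i+1}(x)+1_C(x)\,\mathbb P_x(\tau_C>i+1).\tag{15}$$
Iterating this with $|\xi_{j+1}|\le|\xi_j|P$,
$$e_k\le|\xi|(H_{s+k})+\sum_{j<k}\int_C|\xi_j|(dx)\,\mathbb P_x(\tau_C>s+k-j).$$
For $x\in C$,
$$\sum_i\rho(i)\,\mathbb P_x(\tau_C>s+i)\le\kappa^{-1}\mathbb E_xR(\tau_C)\le M/100.$$
Submultiplicativity of $\rho$ then gives
$$\sum_{k\le n}\rho(k)e_k\le E+\frac M{100}\sum_{j\le n}\rho(j)c_j.\tag{16}$$

*Step 3: time spent in $C$.* Integrating (15) against $\pi$ gives $\mathbb P_\pi(\sigma_C=i)=\int_C\pi(dx)\,\mathbb P_x(\tau_C>i)$. Thus
$$\mathbb E_\pi r(\sigma_C)\le b/M=\kappa/100.\tag{17}$$
By (13) and (17), $\mathbb P_\pi(T>N)\le1/100+(s+\ell)/N\le1/3$.

Put $q_i=\nu K^i1=\mu\,\mathbb P_\pi(T=i+1)$, so that $\sum_{i<N}q_i\ge2\mu/3$. Taking total masses in (11) gives $\sum_iu_{k-i}q_i=1$ for all $k\ge0$. Therefore $(\sum_{j<N}u_j)(\sum_{i<N}q_i)\le2N$, and so $\sum_{j<N}u_j\le3N/\mu$. By (11) again, $\sum_{j<N}P^j1_C\le3N/M$ everywhere. Hence
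$$\sum_{j=i}^{i+N-1}c_j\le\frac{3N}Md_i\qquad(i\ge0).$$
Each $j\in[0,n]$ lies in at least $N$ of the windows $[i_+,i_++N-1]$ with $-N<i\le n$. On such a window $\rho(j)\le2\rho(i_+)$. Consequently
$$\sum_{j\le n}\rho(j)c_j\le\frac6M(Nd_0+S).\tag{18}$$

*Step 4: conclusion.* The terms of $S$ with $k<N$ sum to at most $2Nd_0$. Applying (14) to the others gives
$$S\le2Nd_0+\tfrac12S+4\sum_{k\le n}\rho(k)e_k .$$
By (16) and (18), $S\le4Nd_0+8E+\frac12(Nd_0+S)$, which is the claim. ∎

For $\xi=\delta_x-\delta_{x'}$ we have $d_0\le2$ and $\kappa E\le2a$. Letting $n\to\infty$ proves (4).

### 4.3 Proof of (2) and (3)

Let $\Gamma(t)=\sum_{k<t}\rho(k)$ and $\lambda=(\log2)/(2N)$. Since $d_k$ is nonincreasing, Proposition 7 gives
$$d_n\le d_0\min\Big\{1,\frac{9N}{\Gamma(n+1)}\Big\}+16\int|\xi|(dx)\,\mathbb E_x\min\Big\{1,\frac{\Gamma((\sigma_C-s)_+)}{\Gamma(n+1)}\Big\}.\tag{19}$$

Fix an integer $t\in[0,n]$ and put $j=\lfloor(n+t)/2\rfloor$. The sequence $\log(r(s+k)/\kappa)-k(\log2)/N$ is concave and nonnegative at $k=0$. According to its sign at $k=j$, one of two cases holds.

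* **Case A:** $\rho(k)=2^{k/N}$ for all $k\le j$. Summing the geometric series gives $\Gamma(t)/\Gamma(n+1)\le e^{-\lambda(n-t)}$ and $\Gamma(n+1)\ge N(e^{\lambda n}-1)$.
* **Case B:** $\rho(k)=r(s+k)/\kappa$ for all $k\ge j$. Then $\Gamma(n+1)\ge\kappa^{-1}\sum_{k=j}^{n-1}r(k)\ge(R(n)-R(t))/(2\kappa)$.

Taking $t=0$ shows that the first minimum in (19) is at most $10e^{-\lambda n}+18N\kappa/R(n)$.

For the second minimum, suppose $\sigma_C<n$ and take $t=(\sigma_C-s)_+$. Then $\Gamma(t)\le R(\sigma_C)/\kappa$. In Case A the minimum is at most $e^{-\lambda(n-\sigma_C)}$. In Case B it is at most
$$\min\Big\{1,\frac{2R(\sigma_C)}{R(n)-R(\sigma_C)}\Big\}\le\frac{3R(\sigma_C)}{R(n)}.$$
When $\sigma_C\ge n$ we bound it by $1$. Altogether,
$$d_n\le d_0\Big(10e^{-\lambda n}+\frac{18N\kappa}{R(n)}\Big)+16\,|\xi|(\Phi),\tag{20}$$
where
$$\Phi(x)=\mathbb E_x\Big[e^{-\lambda(n-\sigma_C\wedge n)}+\frac{3R(\sigma_C\wedge n)}{R(n)}\Big].$$

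If $U(x)\le a$, then (7) gives $\Phi(x)\le2e^{-\lambda(n-y)}+4a/R(n)$. Taking $\xi=\delta_x-\delta_{x'}$ in (20) proves (2).

For (3), apply (7) under $\mathbb P_\pi$ with $F=r$ and $z=s$, using (17). Since $\mathbb E_\pi r(\sigma_C)\le r(s)/100$, the proof of (7) gives $1.01e^{\lambda s}\le2$ in place of $2e^{\lambda s}$. Also $R(t\wedge n)/R(n)\le r(t)/r(n)$ by (F2). Hence
$$\pi(\Phi)\le2e^{-\lambda n}+\frac{4\kappa}{100\,r(n)}.$$
Taking $\xi=\delta_x-\pi$ in (20),
$$\|P^n(x,\cdot)-\pi\|\le84e^{-\lambda(n-y)}+\frac{64a}{R(n)}+\frac{\kappa}{r(n)}+\frac{36N\kappa}{R(n)}.$$

Inequality (3) is trivial for $n<N$. For $n\ge N$ it suffices to show that
$$N\kappa/R(n)\le\kappa/r(n)+4\cdot2^{-n/N}.$$
This is clear if $R(n)\ge Nr(n)$. Otherwise (F2) gives $R(k+1)\ge(1+1/N)R(k)$ for $1\le k\le n$. Then $R(n)\ge2^{n/N-1}R(N)$, while $R(N)\ge(N-s)\kappa\ge N\kappa/2$. This proves (3) and completes the proof of Theorem 2. ∎

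## 5. Proof of Theorem 3

In this section the constants implicit in $\lesssim$ and $\gtrsim$ depend only on $D$, or only on $p$ in the polynomial case.

### 5.1 Upper bounds

The upper bounds are trivial for $n<y$. The one in (a) is Theorem 1.

Since $b\le m\,r(m)$, condition (G$_\theta$) gives $s\le2m(100Dm/M)^{1/\theta}$.

* Under (G$_{1/2}$) we get $M^2s\lesssim m^3$, so $N\lesssim t_*$.
* Under (G$_1$) we also get $Ms\lesssim m^2$, so $N\kappa\lesssim b\,t_*/m$.

Thus (2) and (3) give the upper bounds in (b) and (c).

It remains to treat $r(k)=(k+1)^{p-1}$ with $1<p<3/2$. Here $s\le\kappa^{1/(p-1)}$, so $N\lesssim\max\{t_*,b^{1/(p-1)}\}$. If the maximum is $t_*$, we are done. Otherwise, for $n\ge2y$ the exponential term in (3) is $\lesssim(N/n)^{p-1}\lesssim b/r(n)$. For $n<2y$ we have $a/R(n)\gtrsim1$, and the bound is trivial.

### 5.2 The term $a/R(n)$, and part (a)

For the lower bounds it suffices to attain each term, truncated at $1$, by a separate chain. We use repeatedly that $R(n+3)\lesssim R(n)$, by (F2).

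*The term $a/R(n)$, in all three parts.* Let $C=\{o\}$ with $o$ absorbing, and let $\nu=\delta_o$. From $x$, the chain follows a path $z_1\to\dots\to z_n\to o$ with probability $q=\min\{1,a/(2R(n+2))\}$. Otherwise it jumps to $o$. Then $\mathbb E_xR(\sigma_C+1)\le R(2)+a/2\le a$ for $m\ge5$. The distance between $P^n(x,\cdot)$ and $P^n(o,\cdot)=\pi$ is $2q$.

*The other terms of (a).* We adapt an example of Qin and Hobert [13]. Let $C=\{o,0\}$ with $o$ absorbing, $\nu=\delta_o$ and $x'=o$. From $0$, the chain jumps to $o$ with probability $\epsilon$. Otherwise it follows a loop of random length $\Lambda$ back to $0$.

Let $\check P$ move equal coordinates together and unequal coordinates independently. The return condition in (B) holds if $\mathbb ER(\Lambda)\le b$. The distance at time $n$ is $2\mathbb P_x(X_n\ne o)$.

* Take $\Lambda=m-1$, and let $x$ reach $0$ along a path of length $y-2$. Then
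$$\mathbb P_x(X_n\ne o)\ge(1-\epsilon)^{2+2(n-y)_+/m}\ge\tfrac14e^{-4\epsilon(n-y)_+/m}.$$
* Take $x=0$. Let $\Lambda=n+1$ with probability $q=\min\{\epsilon,b/(2R(n+1))\}$, and $\Lambda=1$ otherwise. A long loop starts before absorption with probability at least $q/(4\epsilon)$, and then $X_n\ne o$.

This proves (a).

### 5.3 The exponential term in (b) and (c)

We modify Baxendale's nearly periodic cycle [3, §3.1] so that a change of phase requires two consecutive regenerations.

Let $L=\lfloor(m-1)/2\rfloor$, so that $R(L)\le b/2$. The states are $0,1,\dots,L-1$ and $*$, and $C=\{0,*\}$. A state $k$ with $1\le k<L$ moves to $k+1 \bmod L$. Put
$$\nu=\tfrac\beta\epsilon\delta_*+\big(1-\tfrac\beta\epsilon\big)\delta_1,\qquad P(0,\cdot)=\epsilon\nu+(1-\epsilon)\delta_1,\qquad P(*,\cdot)=\epsilon\nu+(1-\epsilon)\delta_2 .$$
Then $\epsilon\nu(C)=\beta$ and $\tau_C\le L$, so (H1)–(H3) hold.

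The return time to $0$ is $L+Z$, where $\mathbb P(Z\ge j)=\epsilon\beta^j$ for $j\ge1$. Since $\beta\le1/2$, we have $\mathbb EZ\le1$. On a fixed complex neighbourhood of $0$,
$$\log\mathbb Ee^{wZ}=w\,\mathbb EZ+O(\epsilon\beta|w|^2),$$
with an absolute implied constant.

Let $w_0=2\pi i/(L+\mathbb EZ)$. If $m_0$ is large, Rouché's theorem on the circle $|w-w_0|=1/L$ gives a root $w$ of
$$Lw+\log\mathbb Ee^{wZ}=2\pi i$$
inside that circle. The equation then shows that $|w-w_0|=O(\epsilon\beta/L^3)$. So $e^w\ne1$ and $|\operatorname{Re}w|\le A_0/t_*$ for an absolute constant $A_0$.

The function $\varphi(x)=\mathbb E_xe^{w\sigma_{\{0\}}}$ satisfies $\varphi(0)=1$ and $P\varphi=e^{-w}\varphi$. Hence its stationary mean is zero. At a state $x$ that maximises $|\varphi|$,
$$\max_{x'}\|P^n(x,\cdot)-P^n(x',\cdot)\|\ge\|P^n(x,\cdot)-\pi\|\ge e^{-A_0n/t_*}\qquad(n\ge0).\tag{21}$$

Attach to each state an incoming path of length $y-m$, and start at the beginning of these paths. Then $\sigma_C\le y-1$, so $U\le a$. Since $m\le t_*$ and distances are nonincreasing in $n$, (21) gives a lower bound $\gtrsim e^{-A_0(n-y)_+/t_*}$ in both (b) and (c).

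In particular, the full lower bounds hold when $n\lesssim t_*$. From now on assume $n\ge A_1t_*$, for a sufficiently large constant $A_1$.

### 5.4 The term $b\,t_*/(mR(n))$ in (b)

Use the cycle of Section 5.3 without the attached paths, and let $J=\lceil t_*\rceil\le n$. By (21) there are states $x,x'$ such that $\xi=\delta_x-\delta_{x'}$ satisfies $\|\xi P^j\|\ge c_0$ for all $j\le J$, where $c_0=e^{-2A_0}$.

Put $\zeta_i=\xi P^i(\{2\})$. All mean hitting and return times of state $2$ are at most $2L$. Decompose at the last visit to $2$ and sum over $j<J$:
$$c_0J\le\sum_{j<J}\|\xi P^j\|\le4L+2L\sum_{i<J}|\zeta_i|.$$
For $m_0$ large, this gives $\sum_{i<J}|\zeta_i|\ge c_0J/(4L)$.

Now modify the chain. From state $2$, with probability
$$q=\min\Big\{\frac b{2R(n+3)},\ \frac{c_0L}{32J}\Big\},$$
it takes a detour $z_1\to\dots\to z_n\to0$. The $R$-moments of the return times to $C$, and also $U(x)$ and $U(x')$, are at most $R(L)+qR(n+3)\le b\le a$. So the hypotheses still hold.

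For $i<J$, the modified chain is at $z_{n-i}$ at time $n$ exactly when its first detour leaves state $2$ at time $i$. Visits to $2$ are at least $L$ steps apart. Started from $x$, this event therefore has probability between $q(1-qJ/L)P^i(x,\{2\})$ and $qP^i(x,\{2\})$, where $P$ is the unmodified kernel. Moreover $\sum_{i<J}P^i(x,\{2\})\le2J/L$. The same holds for $x'$.

Hence the distance between the two modified laws at time $n$ is at least
$$q\sum_{i<J}|\zeta_i|-\frac{4q^2J^2}{L^2}\ge\frac{c_0qJ}{8L}\gtrsim\min\Big\{1,\frac{b\,t_*}{mR(n)}\Big\}.$$
This proves (b).

### 5.5 The term $b/r(n)$ in (c)

Let $j=\lceil R(n)/r(n)\rceil$ and $k=n+1+j$. By (F2),
$$R(k)\le R(n)\big(1+r(n)/R(n)\big)^{j+1}\lesssim R(n).$$

Let $C=\{0\}$. From $0$, the chain follows a loop of length $k$ with probability $q=\min\{1/k,\ b/(2R(k))\}$. Otherwise it stays at $0$. Since $1-q\ge1/2\ge\beta$, we can choose $\nu$ with $\epsilon\nu\le P(0,\cdot)$ and $\epsilon\nu(C)=\min\{\epsilon,1-q\}\ge\beta$. So (H1)–(H3) hold.

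Each of the last $j$ states of the loop has stationary mass at least $q/2$, and none can be reached from $0$ within $n$ steps. Thus $\|P^n(0,\cdot)-\pi\|\ge jq$.

If $q=b/(2R(k))$, then $jq\gtrsim b/r(n)$, as required. Suppose instead that $q=1/k$, so that $2R(k)\le bk$.

* For polynomial rates, $jq=j/k\gtrsim1$.
* Under (G$_{1/2}$), we have $R(k)\gtrsim k(k/m)^{1/2}r(m)\ge b(k/m)^{3/2}$. This forces $k\lesssim m^3\le t_*$, which is excluded by the choice of $A_1$.

This proves (c) and completes the proof of Theorem 3. ∎
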